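\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremX}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\def\ad{{\rm ad}}
\def\Ann{{\rm Ann}}
\def\L{\mathbb L}
\def\hL{\widehat{\mathbb L}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\cH{\mathcal H}
\def\eps{\varepsilon}

\begin{document}

\title{Lie Models of Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lawrence-Sullivan interval leads to a Lie model for every finite complex, whatever its fundamental group. We ask which of these models belong to closed oriented manifolds, a question answered by D. Sullivan and J. Barge in the simply connected case. In odd dimensions, Poincar\'e duality in rational cohomology is sufficient. In even dimensions, for a hyperbolic intersection form, we prove that it becomes sufficient after connected sum with products of two spheres. We also prove that these summands cannot be avoided: the Sullivan-Barge theorem fails without simple connectivity in every even dimension $n\geq 10$, and the number of summands needed is unbounded.
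\end{abstract}

\maketitle

The subject of this paper is the realization of Lie models by closed manifolds.
Vector spaces, homology and cohomology are taken over $\Q$ unless other coefficients are displayed, and $b_j$ denotes the $j$th Betti number. For a finite dimensional graded vector space $V=V_{\geq 0}$, we write $\L(V)$ for the free graded Lie algebra, $\L^p(V)$ for the span of the brackets of length $p$, and $\hL(V)=\prod_p\L^p(V)$ for the completion. A differential graded Lie algebra ({\it dgL}) of the form $(\hL(V),\partial)$ is {\it minimal} if $\partial$ has no linear part.

A {\it rational duality complex} of dimension $n$ is a finite connected CW-complex $X$ such that $H^*(X)$ is a Poincar\'e duality algebra with top degree $n$. No hypothesis is made on $\pi_1(X)$. If $n=2k$, the cup product is a nondegenerate $(-1)^k$-symmetric form on $H^k(X)$, defined up to a scalar. This form is {\it hyperbolic} if it vanishes on a subspace of half the dimension, which is automatic for $k$ odd. We reserve the name {\it Poincar\'e complex} for a finite connected complex satisfying oriented duality with all local coefficients. A closed connected oriented topological manifold has the homotopy type of such a complex.

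The model of the interval found by R. Lawrence and D. Sullivan \cite{LS} was identified by P.-E. Parent and D. Tanr\'e \cite{PT} with the outcome of Sullivan's cell by cell construction \cite[Appendix]{TZ}. Starting from this interval, U. Buijs, Y. F\'elix, A. Murillo and D. Tanr\'e extended Quillen's theory \cite{Qu} to arbitrary fundamental groups. We use the following part of their work, see \cite{BFMT1,BFMT2}.

\begin{itemize}
\item[(L1)] A finite connected complex $X$ has a minimal dgL $L_X=(\hL(V),\partial)$, unique up to isomorphism, with $V_j=H_{j+1}(X)$ for $j\geq 0$. The quadratic part of $\partial$ is the desuspension of the reduced diagonal. We call $L_X$ \emph{the Lie model of $X$}.
\item[(L2)] A pointed map $f\colon X\to Y$ is represented by a morphism $L_X\to L_Y$ whose linear part is $H_*(f)$. This makes $X\mapsto H(L_X)$ a functor on the pointed homotopy category. In particular, a rational homology equivalence induces an isomorphism of Lie models.
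\item[(L3)] The Lie model and the Sullivan minimal model determine each other. A morphism $L_X\to L_Y$ gives a morphism from the Sullivan model of $Y$ to $A_{PL}(X)$, which induces in cohomology the dual of its linear part.
\end{itemize}

In the simply connected theory, manifolds are produced by the theorem of D. Sullivan \cite[Theorem 13.2]{Su} and J. Barge \cite{Ba}. It implies that a simply connected rational duality complex of dimension $n\geq 5$ has the model of a closed smooth manifold as soon as $n$ is odd or the form on $H^{n/2}$ is hyperbolic. Some results on duality are known to hold for any fundamental group, for instance the inertia of the top cell \cite{FH}. We show that the realization theorem does not, and we prove a stable version of it.

Let $X$ be a rational duality complex of dimension $2k$ and write $L_X=(\hL(W\oplus\Q\mu),\partial)$, where $\mu$ corresponds to a fundamental class. A \emph{stabilization of genus $g$} of $L_X$ is obtained from such a presentation by adding cycles $a_1,b_1,\dots,a_g,b_g$ of degree $k-1$ to the generators, and replacing $\partial\mu$ by
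$$\partial\mu+\sum_{i=1}^g[a_i,b_i].$$
This is the algebraic form of a connected sum with $g$ copies of $S^k\times S^k$. For $g=0$ it is $L_X$ itself.

\begin{theoremX}
Consider rational duality complexes $X$ of dimension $n\geq 3$, with a hyperbolic form if $n$ is even.
\begin{enumerate}
\item If $n$ is odd, $L_X$ is the Lie model of a closed stably parallelizable $n$-manifold.
\item If $n$ is even, some stabilization of $L_X$ is the Lie model of a closed stably parallelizable $n$-manifold.
\item For each even $n\geq 10$ and each $g_0\geq 0$, there is such an $X$, with $\pi_1(X)=\Z$, for which no stabilization of genus $g\leq g_0$ is the Lie model of a Poincar\'e complex. In particular, no closed oriented topological manifold has the Lie model, or the Sullivan minimal model, of $X$.
\end{enumerate}
\end{theoremX}

The proof requires four preliminary steps. \secref{sec:surgery} contains the surgery we need and settles the odd case. This is the classical argument of M. Kervaire and J. Milnor \cite{KM}, and the statement is close to the odd dimensional homology surgery of S. Cappell and J. Shaneson \cite{CS}. The new results are (2) and (3). In \secref{sec:top}, we split the surgery kernel off the Lie model, by refining J. Stasheff's normalization of the top cell (\cite{St}, see also \cite{La}). In \secref{sec:twisted}, we study the cohomology with coefficients of monodromy $e^x$. Its determination by the model is known from \cite{Su} and from the work of A. Dimca and S. Papadima \cite{DP}. The complexes used in (3) are built in \secref{sec:examples}, and \secref{sec:main} contains the proof of the Main Theorem. \secref{sec:other} gives some consequences and lists the cases left open.

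Our obstruction is a variation of signature along the unit circle, as in knot theory (\cite{Le}, \cite{Mi}). Such variations are known to obstruct homology surgery on a \emph{given} map, see \cite{CS}. This does not prove (3), for two reasons. A manifold with the model of $X$ comes with no map to $X$, and its fundamental group is not prescribed. Moreover, the model only sees a formal neighborhood of the trivial character, where the surgery obstruction vanishes, as the proof of (2) shows. The main point is that cup products in two independent variables force an isomorphism of models to be given by rational functions of $e^x$, up to common scalar factors. It can then be continued around the circle.

\section{Surgery over a finite complex}\label{sec:surgery}

A map is {\it $k$-connected} if it is bijective on $\pi_j$ for $j<k$ and onto on $\pi_k$. We use \cite[Theorems 1.1 and 1.2]{Wa} in the following form. Let $f$ be a map from a closed stably framed $n$-manifold to a finite complex. If $2j<n$, one can perform a framed surgery on any element of $\pi_{j+1}(f)$. If $2k\leq n$, finitely many framed surgeries make $f$ $k$-connected. No duality is required of the target, and the image of the fundamental class does not change.

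\begin{proposition}\label{prop:below}
Let $B$ be a finite connected complex, $z\in H_n(B)$, $n\geq 3$ and $k=[n/2]$. There exist a closed connected stably framed $n$-manifold $M$ and a $k$-connected map $f\colon M\to B$ such that $f_*[M]$ is a positive multiple of $z$. For any such $f$, the kernel of $H_k(f)$ is spanned by the classes of the spheres $S^k\to M$ which are boundaries of elements of $\pi_{k+1}(f)$.
\end{proposition}

\begin{proof}
The framed bordism group $\pi_n^s(B_+)$, tensored with $\Q$, is $H_n(B)$. Thus a positive multiple of $z$ is represented by a stably framed manifold, and we make the map $k$-connected. By the relative Hurewicz theorem, $\pi_{k+1}(f)\to H_{k+1}(f;\Z)$ is onto. The last assertion follows from the homology sequence of $f$.
\end{proof}

Suppose now that the target is a rational duality complex $X$ of dimension $n$ and that $z\neq 0$. Then $f^*$ is injective. We have $b_j(M)=b_j(X)$ for $j<k$, and hence for $j>n-k$ by duality. Therefore
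\begin{equation}\label{equa:range}
H_j(f)\text{ is onto for all } j,\text{ and bijective for } j\neq k,\,n-k.
\end{equation}

\begin{proposition}\label{prop:odd}
If $X$ is a rational duality complex of dimension $n=2k+1\geq 3$, there is a rational homology equivalence from a closed stably framed $n$-manifold to $X$.
\end{proposition}

\begin{proof}
Among the maps $f\colon M\to X$ of \propref{prop:below}, with $z\neq0$, choose one with $b_k(M)$ minimal. Suppose that $H_k(f)$ is not injective. Some element of $\pi_{k+1}(f)$ then has a boundary whose class $a\in H_k(M)$ is not zero. Let $f'\colon M'\to X$ be the result of surgery on this element. Up to homotopy, the trace of the surgery is obtained from $M$, and also from $M'$, by attaching a $(k+1)$-cell. Thus $f'$ is $k$-connected.

Let $M_0$ be the complement in $M$ of the open tube $S^k\times \mathring D^{k+1}$. The map
$$H_{k+1}(M)\to H_{k+1}(M,M_0)=\Q$$
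is the intersection with $a$, so it is onto. As $H_k(M,M_0)=0$, we get $H_k(M_0)\cong H_k(M)$. The manifold $M'$ is the union of $M_0$, a $(k+1)$-cell attached along a sphere of class $a$, and an $n$-cell. Hence $b_k(M')=b_k(M)-1$, a contradiction.

We conclude that $b_k(M)=b_k(X)$. Duality gives the same equality in degree $k+1$, and the result follows from (\ref{equa:range}).
\end{proof}

\section{Derivations and the top cell}\label{sec:top}

An element $\omega\in\L^2(W)\subset W\otimes W$ is {\it nondegenerate} if $\omega=\sum_i w_i\otimes w_i'$ for two homogeneous bases $(w_i)$ and $(w'_i)$ of $W$. Since this tensor is graded antisymmetric, any derivation $\theta$ of a free Lie algebra containing $\L(W)$ satisfies
\begin{equation}\label{equa:theta}
\theta(\omega)=\sum_i(-1)^{|\theta|\,|w_i|}\,[w_i,\theta(w_i')].
\end{equation}
We also need the following fact, see \cite[Proposition VI.2.(7)]{Ta}. The span of the brackets of $\L(W\oplus E)$ having exactly one letter in $E$ is isomorphic to $T(W)\otimes E$, by
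\begin{equation}\label{equa:free}
w_{i_1}\otimes\cdots\otimes w_{i_p}\otimes e\;\mapsto\;\ad_{w_{i_1}}\cdots\ad_{w_{i_p}}(e).
\end{equation}

\begin{proposition}\label{prop:split}
Let $k\geq 2$ and let $(\hL(W\oplus E\oplus\Q\mu),\partial)$ be a minimal dgL with $|\mu|=2k-1$, $W=W_{\leq 2k-2}$ and $E=E_{k-1}$. Suppose that $E$ consists of cycles lying in a closed ideal $I$. Suppose also that the quadratic part of $\partial\mu$ is $\omega_W+\omega_E$, where $\omega_W\in\L^2(W)$ and $\omega_E\in\L^2(E)$ are nondegenerate. Then, after adding decomposable elements to the generators, we have
$$E\subset I,\qquad \partial E=0,\qquad \partial\mu=\omega_W+\omega_E,\qquad \partial W\subset\hL(W).$$
\end{proposition}

\begin{proof}
For degree reasons, $\mu$ does not occur in the differential of a generator. Set $\omega=\omega_W+\omega_E$ and $\L^p=\L^p(W\oplus E)$. Assume inductively that $E\subset I$, that $\partial E=0$ and that, for some $p\geq 2$,
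$$\partial\mu=\omega+\rho+\text{longer brackets},\qquad \rho\in\L^{p+1}.$$
Denote by $Z$ the span of the elements $\ad_{x_1}\cdots\ad_{x_{p-1}}(e)$, with $x_i\in W_0$ and $e\in E$. They belong to $I$, and they are cycles because $\partial W_0=0$. We claim that
$$\rho\in[W,\L^p]+[E,Z].$$
Since $|\rho|=2k-2$, each bracket in $\rho$ has at most two letters in $E$. Those with no such letter lie in $[W,\L^p]$. So do those with one such letter, by (\ref{equa:free}). In a bracket with two letters in $E$, the other letters have degree $0$. The equality $\L^{p+1}=[W\oplus E,\L^p]$ then places it in $[W_0,\L^p]+[E,Z]$. This proves the claim.

Formula (\ref{equa:theta}), applied to $\omega_W$ and $\omega_E$, now provides a derivation $\theta$ of degree $0$ such that
$$\theta(W)\subset\L^p,\qquad\theta(E)\subset Z,\qquad\theta(\omega)=\rho.$$
Replace each generator $v\in W\oplus E$ by $v+\theta(v)$. The new space $E$ again consists of cycles in $I$. The new element $\omega$ is the old $\omega+\rho$, up to brackets of length $2p\geq p+2$. Thus the induction hypothesis holds for $p+1$. The successive changes converge in the completed Lie algebra, and in the limit $\partial\mu=\omega_W+\omega_E$.

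It remains to examine $\partial W$. From $\partial E=0$ and (\ref{equa:theta}), we get
$$0=\partial^2\mu=\sum_i(-1)^{|w_i|}[w_i,\partial w'_i].$$
As $|\partial w_i'|<2k-2$, we can write $\partial w_i'=y_i+y_i'$, where $y_i\in\hL(W)$ and each bracket of $y_i'$ has exactly one letter in $E$. Then $\sum_i(-1)^{|w_i|}\ad_{w_i}(y'_i)=0$, and the isomorphism (\ref{equa:free}) shows that each $y'_i$ is zero.
\end{proof}

\section{Cohomology with exponential coefficients}\label{sec:twisted}

Let $Y$ be a pointed finite connected complex with a class $\xi\in H^1(Y)$. Let $R$ be $\Q[[x]]$ or $\Q[[x,y]]$, and let $\ell\in R$ be a linear form. We denote by $R_\ell$ the rank one local system of monodromy $\gamma\mapsto e^{\ell\,\xi(\gamma)}$. The same notation is used for other coefficient rings containing these values. There are cup products
$$H^*(Y;R_\ell)\otimes H^*(Y;R_{\ell'})\to H^*(Y;R_{\ell+\ell'}).$$
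For $u\in H^*(Y;\Q[[x]]_x)$, we write $u(\ell)\in H^*(Y;\Q[[x,y]]_\ell)$ for its image under the substitution $x\mapsto \ell$.

By a {\it morphism of models} from $Y$ to $Y'$, we mean a diagram of commutative differential graded algebras
$$A_{PL}(Y)\xleftarrow{\ \simeq\ } A\longrightarrow A_{PL}(Y').$$
It induces a map $\varphi\colon H^*(Y)\to H^*(Y')$, and we give $Y'$ the class $\varphi(\xi)$.

\begin{proposition}\label{prop:twisted}
A morphism of models induces $R$-linear maps
$$\varphi\colon H^*(Y;R_\ell)\to H^*(Y';R_\ell),$$
which commute with cup products and linear substitutions, and extend the given map for $\ell=0$. If the given map is bijective in degrees $<k$ and injective in degree $k$, so are all these maps.
\end{proposition}

\begin{proof}
Represent $\xi$ by a cocycle $\eta\in A^1$, and use the same letter for its images. Let $\mathfrak m$ be the maximal ideal of $R$ and set $R'=R/\mathfrak m^p$. On the universal cover of $Y$ we have $\eta=dh$, with $h$ vanishing at the base point. Multiplication by $e^{\ell h}$ identifies
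$$(A_{PL}(Y)\otimes R',\,d+\ell\eta)$$
with the complex of $R'$-valued forms $\zeta$ on this cover such that $\gamma^*\zeta=e^{\ell\,\xi(\gamma)}\zeta$ for all $\gamma\in\pi_1(Y)$. By the de Rham theorem with local coefficients, these complexes compute the groups $H^*(Y;R'_\ell)$ and their products. The same holds for $Y'$.

The complex $(A\otimes R',d+\ell\eta)$ maps to the complexes of $Y$ and $Y'$. For the finite filtration by the powers of $\mathfrak m$, the term $\ell\eta$ disappears from the associated graded complexes. Hence the first map is a quasi-isomorphism, and this defines $\varphi$ over $R'$. The last hypothesis says that the cone of $A\to A_{PL}(Y')$ has no cohomology in degrees $<k$. The same filtration extends this to the twisted cone. Finally, the complexes $Y$ and $Y'$ being finite, cohomology over $R$ is the inverse limit of cohomology over the rings $R/\mathfrak m^p$.
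\end{proof}

Denote by $\K$ the field of fractions of $\Q[[x,y]]$. It contains $\K_x=\Q((x))$ and $\K_y=\Q((y))$. We set
$$\cH^j(Y)=H^j(Y;\Q[[x]]_x)\otimes_{\Q[[x]]}\K_x.$$
For $u\in\cH^j(Y)$ and $\ell\neq 0$, the class $u(\ell)\in H^j(Y;\K_\ell)$ is still defined.

Choose an integer $c\geq 1$ such that $c\,\xi$ is integral, and set $\sigma=e^{x/c}$, $\tau=e^{y/c}$. These two series are algebraically independent. The monodromy for $\ell=x$ takes its values in the powers of $\sigma$, so that
$$\cH^j(Y)=H^j(Y;\Q(\sigma)_x)\otimes_{\Q(\sigma)}\K_x.$$
We call {\it global} the elements of $H^j(Y;\Q(\sigma)_x)$. If $u$ and $v$ are global, the product $u(x)v(y)$ comes from $H^*(Y;\Q(\sigma,\tau)_{x+y})$. Consequently, if $(e_l)$ is a global basis of $\cH^*(Y)$, we have
\begin{equation}\label{equa:global}
u(x)v(y)=\sum_lC_l\;e_l(x+y),\qquad\text{with } C_l\in\Q(\sigma,\tau).
\end{equation}
A morphism of models need not preserve global elements. The next property recovers some of them from the product.

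\begin{proposition}\label{prop:rigid}
\mbox{}
\begin{enumerate}
\item[(i)] For any $v\in\cH^*(Y)$, the $\K_x$-vector space
$$\Ann^j(v)=\{u\in\cH^j(Y)\mid u(x)v(y)=0\}$$
has a basis of global elements.
\item[(ii)] If $\alpha$ and $\beta$ are nonzero elements of $\K_x$ with $\alpha(x)\beta(y)\in\Q(\sigma,\tau)$, then $\alpha$ and $\beta$ belong to $\Q(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Q[[x]]\otimes\Q[[y]]\to\Q[[x,y]]$ is injective, so $\K_x$ and $\K_y$ are linearly disjoint over $\Q$. It follows that $\K_x$ and $\K_y(\sigma)$ are linearly disjoint over $\Q(\sigma)$.

Write $u$ and $v$ in global bases. By (\ref{equa:global}), the condition $u(x)v(y)=0$ is a linear system for the coordinates of $u$, with coefficients in $\K_y(\sigma)$. Expand these coefficients in a basis of $\K_y(\sigma)$ over $\Q(\sigma)$. This basis is linearly independent over $\K_x$. Thus, for unknowns in $\K_x$, the system is equivalent to one with coefficients in $\Q(\sigma)$. This gives (i).

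In (ii), we have $\alpha\in\K_x\cap\K_y(\sigma)=\Q(\sigma)$. Exchanging $x$ and $y$ gives the result for $\beta$.
\end{proof}

We now come to the only place where duality with local coefficients is used. Set $\eps=(-1)^k$. For a matrix $C$ of rational functions, $C^*$ denotes the transpose, with each variable replaced by its inverse. A matrix is {\it $\eps$-hermitian} if $C^*=\eps C$. Its values at points with coordinates of modulus one are complex $\eps$-hermitian matrices. The signature of a skew-hermitian complex matrix means that of its product by $\sqrt{-1}$.

\begin{proposition}\label{prop:signature}
Let $M$ be a Poincar\'e complex of dimension $2k$, with a class $\xi\in H^1(M)$. For $1\leq\lambda\leq b$, let $u_\lambda$ and $v_\lambda$ be global classes with $|u_\lambda|+|v_\lambda|=k$. The matrix
$$\Phi_{\lambda\lambda'}=\big\langle u_\lambda(x)\,v_\lambda(y)\,u_{\lambda'}(-x)\,v_{\lambda'}(-y),[M]\big\rangle$$
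has its entries in $\Q(\sigma,\tau)$ and is $\eps$-hermitian. If it is invertible, there is a dense open subset of the torus $|\sigma|=|\tau|=1$ on which any two values of its signature differ by at most $2(b_k(M)-b)$.
\end{proposition}

\begin{proof}
The ring $\Lambda=\Q[\sigma,\sigma^{-1}]$ is principal. Let $e_1,\dots,e_r$ be a basis of $H^k(M;\Lambda_x)$ modulo torsion. The universal coefficient theorem at $\sigma=1$ gives $r\leq b_k(M)$. Duality identifies $H^k(M;\Lambda_{-x})$ with $H_k(M;\Lambda_{-x})$, whose $\Lambda$-dual is $H^k(M;\Lambda_x)$ modulo torsion. Therefore the $\eps$-hermitian matrix
$$J_{ll'}(\sigma)=\langle e_l(x)\,e_{l'}(-x),[M]\rangle$$
is invertible over $\Lambda$. Its determinant has no zero on the unit circle, so its signature there is a constant $s_0$.

By (\ref{equa:global}), we have $\Phi=C\,J(\sigma\tau)\,C^*$ for some $b\times r$ matrix $C$ over $\Q(\sigma,\tau)$. This proves the first assertion. If $\Phi$ is invertible, the points of the torus where $C$ is defined and $\det\Phi\neq 0$ form a dense open set. At such a point, $\Phi$ is the restriction of $J(\sigma\tau)$ to a nondegenerate subspace of codimension $r-b$. Its signature therefore differs from $s_0$ by at most $r-b$.
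\end{proof}

\section{A complex built from a hermitian matrix}\label{sec:examples}

Fix $k\geq 5$ and $N\geq 1$. Let $S(t)$ be the block sum of $N$ copies of
$\left(\begin{smallmatrix}t-1&1\\0&t-1\end{smallmatrix}\right)$,
and set $F=S+\eps S^*$. Thus $F(t)$ is the block sum of $N$ copies of
$$\begin{pmatrix}h&1\\ \eps&h\end{pmatrix},\qquad h=(t-1)+\eps\,(t^{-1}-1).$$
We have $h(1)=0$ and $|h(\sqrt{-1})|=2$. Hence $F(1)$ is hyperbolic, whereas $F(\sqrt{-1})$ is nondegenerate of signature $\pm 2N$.

We first encode $F$ in a graph $\Gamma$. Write each entry of $S$ as a nonempty sum of monomials $\pm t^\nu$, using $1-1$ for the zero entries. Start with vertices $1,\dots,2N$. For each monomial of the entry $S_{ij}$, add an oriented path
$$i\to p_1\to p_2\to p_3\to p_4\to j,$$
with four new vertices. Label its first edge by the monomial and the other four edges by $1$. The graph $\Gamma$ is connected and contains a cycle of length five. It has no loops, no multiple edges and no triangles, and each vertex has at least two neighbors.

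We write $i\sim j$ if the vertices $i$ and $j$ are equal or adjacent. Then
\begin{equation}\label{equa:separate}
\text{for } i'\neq i,\text{ there is a vertex } j \text{ with } j\sim i' \text{ and } j\not\sim i.
\end{equation}
Indeed, take $j=i'$ if $i'\not\sim i$. Otherwise, take a neighbor of $i'$ different from $i$.

Define an $\eps$-hermitian matrix $G(t)$, indexed by all the vertices of $\Gamma$, as follows. For an edge $e\colon p\to q$ with label $c_et^{\nu_e}$, set
$$G_{pq}=c_e\,t^{\nu_e},\qquad G_{qp}=\eps\, c_e\,t^{-\nu_e}.$$
All other entries are zero.

\begin{proposition}\label{prop:graph}
Over $\Q[t,t^{-1}]$, the matrix $G$ is congruent to the block sum of $F$ and a constant hyperbolic matrix.
\end{proposition}

\begin{proof}
The four inner vertices of a path give a constant invertible block $T$. It is hyperbolic, since $p_1$ and $p_3$ span an isotropic subspace. The corner entries of its inverse are
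$$(T^{-1})_{11}=(T^{-1})_{44}=0,\qquad (T^{-1})_{14}=-1,\qquad (T^{-1})_{41}=-\eps.$$
Suppose that the path goes from $i$ to $j$ and carries the monomial $\pm t^\nu$. Splitting off $T$ adds $\pm t^\nu$ to the entry $(i,j)$ and $\pm\eps t^{-\nu}$ to the entry $(j,i)$, and changes no other remaining entry. Once all these blocks are split off, we are left with $S+\eps S^*$.
\end{proof}

Let $P=S^2\times S^{k-2}$, with its four cells. Take a copy $P_i$ for each vertex of $\Gamma$, and set $B_0=S^1\vee\bigvee_iP_i$. For each edge $e\colon p\to q$, attach a copy $(P\times P)_e$ of $P\times P$ to $B_0$ along a pointed cellular map $P\vee P\to B_0$. On the second summand, this map is the inclusion of $P_q$. On the first, it is the inclusion of $P_p$ acted on by $\nu_e\in\Z=\pi_1(B_0)$.

We obtain a finite complex $B$ with $\pi_1(B)=\Z$. Let $\xi$ be a generator of $H^1(B;\Z)$ and set
$$z=\sum_ec_e\,[(P\times P)_e]\in H_{2k}(B).$$

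Each cell of dimension $\geq 2$ comes from a copy of $P$ or $P\times P$. These spaces are simply connected, with zero cellular differential. Hence, for $j\geq 2$, the module $H^j(B;R_\ell)$ is free on the classes dual to the $j$-cells, and a class is determined by its pullbacks to the $P_i$ and the $(P\times P)_e$. The $k$-cells are in bijection with the ordered pairs $(i,j)$ such that $i\sim j$.

Denote by $u_i\in H^2(B;\Q[[x]]_x)$ and $v_i\in H^{k-2}(B;\Q[[x]]_x)$ the classes dual to the two spheres of $P_i$. The $u_i$ form a basis of $\cH^2(B)$. The $v_i$ form a basis of $\cH^{k-2}(B)$ modulo a subspace $D$, which is zero unless $k=6$. In that case, $D$ is spanned by the classes dual to the top cells of the copies of $S^2\times S^2$.

\begin{proposition}\label{prop:products}
We have $u_i(x)v_j(y)=0$ if $i\not\sim j$, and $u_i(x)\delta(y)=0$ for $\delta\in D$. The matrix
$$\big\langle u_i(x)\,v_j(y)\,u_{i'}(-x)\,v_{j'}(-y),z\big\rangle,$$
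indexed by the pairs $i\sim j$ and $i'\sim j'$, is a block sum. The pairs $(i,i)$ give the block $G(e^{x+y})$. For each edge $p\to q$, the pairs $(p,q)$ and $(q,p)$ give a $2\times2$ block with zero diagonal, whose other two entries are units of $\Q[[x,y]]$.
\end{proposition}

\begin{proof}
Let $e\colon p\to q$ be an edge. Let $u',v'$ and $u'',v''$ be the generators of the cohomology of the two factors of $(P\times P)_e$, oriented by $u'v'u''v''$. For a suitable sign of $\xi$, the pullbacks to this product are
$$u_p(\ell)\mapsto e^{\nu_e\ell}u',\quad v_p(\ell)\mapsto e^{\nu_e\ell}v',\quad u_q(\ell)\mapsto u'',\quad v_q(\ell)\mapsto v''.$$
The other $u_i$ and $v_i$ pull back to zero, and $\delta$ pulls back to a multiple of $u'u''$. The products in the first sentence thus vanish on each $(P\times P)_e$. They also vanish on each $P_i$, so they are zero.

A fourfold product is nonzero on $(P\times P)_e$ exactly when $\{i,i'\}=\{j,j'\}=\{p,q\}$, and its value is then an exponential, up to sign. This gives the block decomposition. The entry in row $(p,p)$ and column $(q,q)$ is $c_e\,e^{\nu_e(x+y)}$. The entry in row $(q,q)$ and column $(p,p)$ is $\eps\,c_e\,e^{-\nu_e(x+y)}$.
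\end{proof}

\begin{corollary}\label{cor:X}
There exist a rational duality complex $X_N$ of dimension $2k$, with a hyperbolic form and $\pi_1(X_N)=\Z$, and a map $X_N\to B$ which is bijective on $H^j$ for $j\leq k$ and sends a fundamental class to $z$.
\end{corollary}

\begin{proof}
Put $x=y=0$ in \propref{prop:products}. By \propref{prop:graph}, the resulting matrix is invertible and hyperbolic, and its size is $b_k(B)$. Thus evaluation of products on $z$ is a nondegenerate hyperbolic form on $H^k(B)$.

Let $f\colon M_1\to B$ be given by \propref{prop:below}. Choose elements of $\pi_{k+1}(f)$ whose boundaries form a basis of the kernel of $H_k(f)$. Let $X_N$ be obtained from $M_1$ by attaching $(k+1)$-cells along these boundaries. The map $f$ extends to $X_N$, and $\pi_1(X_N)=\pi_1(M_1)=\Z$. The restriction $H^*(X_N)\to H^*(M_1)$ is bijective in all degrees but $k$. In degree $k$, it is injective with image $f^*H^k(B)\cong H^k(B)$. The cup product of $M_1$ is nondegenerate and hyperbolic on this subspace, and the statement follows.
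\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Assertion (1) follows from \propref{prop:odd} and (L2). The next statement is assertion (2).

\begin{theorem}\label{thm:stable}
Let $X$ be a rational duality complex of dimension $2k\geq 4$ with a hyperbolic form. Let $f\colon M\to X$ be a map given by \propref{prop:below}, with $z\neq 0$. Then $L_M$ is isomorphic to a stabilization of $L_X$.
\end{theorem}

\begin{proof}
By (\ref{equa:range}), the map $H_*(f)$ is onto and its kernel $K$ is concentrated in degree $k$. This kernel is Poincar\'e dual to the orthogonal of the nondegenerate subspace $f^*H^k(X)$ of $H^k(M)$. The intersection form is therefore nondegenerate on $K$.

The form on $K$ is also hyperbolic. This is clear for $k$ odd. For $k$ even, the integral intersection form of $M$ is unimodular, and its signature is zero because $M$ is stably parallelizable. It is thus hyperbolic over $\Q$, and Witt's cancellation theorem gives the claim.

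Let $\phi\colon L_M\to L_X$ represent $f$. Its linear part is onto, so $\phi$ is onto. Consider a pointed map $S^k\to M$ whose composite with $f$ is null-homotopic. By (L2), it gives a cycle $e\in L_M$ whose linear part is the homology class of this sphere, and $\phi(e)$ is a boundary. Write $\phi(e)=\partial\phi(e')$. The cycle $e-\partial e'$ belongs to $\ker\phi$, and it has the same linear part as $e$ since $L_M$ is minimal. By \propref{prop:below}, such spheres span $K$. We may therefore write
$$L_M=(\hL(W\oplus E\oplus\Q\mu),\partial),\qquad \partial E=0,\qquad \phi(E)=0.$$
Here $\mu$ corresponds to $[M]$, the space $E$ to $K$, and $W_{k-1}$ to the orthogonal of $K$ for the intersection form.

By (L1) and duality, the quadratic part of $\partial\mu$ is a sum $\omega_W+\omega_E$ of two nondegenerate elements. As $K$ is hyperbolic, we have $\omega_E=\sum_{i=1}^g[a_i,b_i]$ in a suitable basis of $E$. We apply \propref{prop:split} with $I=\ker\phi$. In the new generators, $L_M$ is a stabilization of genus $g$ of its quotient $\hL(W\oplus\Q\mu)$ by the closed ideal generated by $E$. The morphism from this quotient to $L_X$ induced by $\phi$ has a bijective linear part, so it is an isomorphism.
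\end{proof}

Assertion (3) is obtained by taking $N>2g_0$ in the following theorem.

\begin{theorem}\label{thm:obstruction}
If a stabilization of genus $g$ of $L_{X_N}$ is the Lie model of a Poincar\'e complex $M$, then $2g\geq N$.
\end{theorem}

\begin{proof}
The Betti numbers of $M$ are read from its model. Thus $M$ has dimension $2k$, and $b_k(M)=b+2g$ with $b=b_k(X_N)=b_k(B)$. Sending the added generators to zero defines a morphism $L_M\to L_{X_N}$. By (L3) and Corollary~\ref{cor:X}, we obtain a morphism of models from $B$ to $M$. The induced map $\varphi\colon H^*(B)\to H^*(M)$ is bijective in degrees $<k$ and injective in degree $k$. Moreover, there is a rational number $\kappa\neq 0$ such that
\begin{equation}\label{equa:kappa}
\langle\varphi(w),[M]\rangle=\kappa\,\langle w,z\rangle,\qquad\text{for } w\in H^{2k}(B).
\end{equation}
We extend $\varphi$ to twisted cohomology by \propref{prop:twisted}. From now on, the integer $c$, the series $\sigma$, $\tau$ and the word global refer to $M$ and its class $\varphi(\xi)$.

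\emph{We first show that each class $\varphi(u_i)$ is a multiple of a global class.} These classes form a basis of $\cH^2(M)$. The products $\varphi(u_i)(x)\,\varphi(v_j)(y)$ vanish for $i\not\sim j$. For $i\sim j$ they are linearly independent over $\K$, by (\ref{equa:kappa}) and the invertibility of the matrix of \propref{prop:products}. Hence $\Ann^2(\varphi(v_j))$ is spanned by the $\varphi(u_i)$ with $i\not\sim j$. From (\ref{equa:separate}), we deduce
$$\bigcap_{j\not\sim i}\Ann^2(\varphi(v_j))=\K_x\,\varphi(u_i).$$
By \propref{prop:rigid}(i), the left hand side is an intersection of subspaces defined over $\Q(\sigma)$. We can thus write
$$\varphi(u_i)=\alpha_i\,\tilde u_i,\qquad\text{with } \tilde u_i \text{ global and } \alpha_i\in\K_x^{\times}.$$
In the same way, the subspace
$$\bigcap_{j\not\sim i}\Ann^{k-2}(\varphi(u_j))=\K_x\,\varphi(v_i)\oplus\varphi(D)$$
has a global basis. It therefore contains a global element $\tilde v_i$ outside $\varphi(D)$, and $\varphi(v_i)\equiv\beta_i\tilde v_i$ modulo $\varphi(D)$ for some $\beta_i\in\K_x^{\times}$. The elements of $\varphi(D)$ do not contribute to products with classes of degree two.

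Let $\Phi$ be the matrix of \propref{prop:signature} for the $b$ pairs $(\tilde u_i,\tilde v_j)$, $i\sim j$. It is obtained from the matrix of \propref{prop:products} by multiplying rows and columns by nonzero elements of $\K$. Thus $\Phi$ is invertible. It is the block sum of some $2\times 2$ matrices with zero diagonal and of a matrix $\widetilde G$ which satisfies
\begin{equation}\label{equa:compare}
\alpha_p(x)\,\alpha_q(-x)\;\beta_p(y)\,\beta_q(-y)\;\widetilde G_{pq}(\sigma,\tau)=\kappa\,G_{pq}\big((\sigma\tau)^c\big).
\end{equation}

\emph{We show next that the scalars can be taken independent of the vertex.} Write $\overline\alpha(x)=\alpha(-x)$. This involution preserves $\Q(\sigma)$. If $p$ and $q$ are adjacent, the right hand side of (\ref{equa:compare}) is a nonzero element of $\Q(\sigma,\tau)$, and \propref{prop:rigid}(ii) gives
$$\alpha_p\overline\alpha_q\in\Q(\sigma)^{\times},\qquad \beta_p\overline\beta_q\in\Q(\sigma)^{\times}.$$
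It follows that $\alpha_p/\alpha_{p'}\in\Q(\sigma)$ whenever $p$ and $p'$ have a common neighbor, and hence whenever they are joined by a walk of even length. Since $\Gamma$ is connected and has a cycle of odd length, this applies to any two vertices. After multiplying the $\tilde u_i$ by elements of $\Q(\sigma)^\times$, we may assume that all the $\alpha_i$ are equal to one series $\alpha$. Similarly, we may assume that $\beta_i=\beta$ for all $i$. The products $\rho_1=\alpha\overline\alpha$ and $\rho_2=\beta\overline\beta$ are then rational functions of $\sigma$, invariant under $\sigma\mapsto\sigma^{-1}$. Equation (\ref{equa:compare}) becomes
$$\widetilde G(\sigma,\tau)=\frac{\kappa}{\rho_1(\sigma)\,\rho_2(\tau)}\;G\big((\sigma\tau)^c\big).$$

\emph{Finally, we compare signatures.} The last equality is an identity of rational functions, so it can be evaluated on a dense open subset of the torus $|\sigma|=|\tau|=1$. There, the scalar factor is real and nonzero, and the $2\times2$ blocks of $\Phi$ have signature zero. By \propref{prop:graph}, the signature of $\Phi$ is, up to sign, that of $F((\sigma\tau)^c)$. It is $0$ when $(\sigma\tau)^c$ is close to $1$, and $\pm2N$ when $(\sigma\tau)^c$ is close to $\sqrt{-1}$. \propref{prop:signature} now gives
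$$2N\leq 2\,(b_k(M)-b)=4g.\qedhere$$
\end{proof}

\section{Other consequences for realization}\label{sec:other}

The difference between the two parities shows that realizability does not pass to the factors of a product.

\begin{corollary}
For each even $n\geq 10$, there is a rational duality complex $X$ of dimension $n$, with a hyperbolic form, such that $X\times S^{2j+1}$ has the Lie model of a closed stably parallelizable manifold for all $j\geq 0$, while $X$ has the Lie model of no closed oriented manifold.
\end{corollary}

\begin{proof}
Take $X=X_1$. Apply \propref{prop:odd} to the products, and Theorem~\ref{thm:obstruction} with $g=0$.
\end{proof}

\begin{remark}
If the form of $X$ is not hyperbolic, the proof of Theorem~\ref{thm:stable} still applies, with $\sum_i[a_i,b_i]$ replaced by a nondegenerate element $\omega_E$. The form on the surgery kernel then represents the opposite of the Witt class of the form of $X$, oriented by $f_*[M]$. Thus the model of every rational duality complex of dimension $2k\geq4$ becomes that of a closed manifold after an algebraic connected sum with a $(k-1)$-connected one.
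\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether assertion (3) of the Main Theorem holds in dimensions $4$, $6$ and $8$. We have also not extended the arithmetic part of the Sullivan-Barge theorem, which treats nonzero signatures and prescribed Pontryagin classes.
\end{remark}

\end{document}
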